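\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{definition}{\paragraph{Definition.}}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Density of Iterated Incenters in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Start with a finite set $S_1\subset\R^d$ that lies in no hyperplane, and obtain $S_{i+1}$ from $S_i$ by adding the incenters of all simplices spanned by $S_i$. The points produced in this way were known to be dense in the convex hull of $S_1$ for $d=2$ and $d=3$. We prove this for every $d$. We also show that $S_i$ approaches the convex hull exponentially fast, and in general no faster. Density persists if the vertices of each simplex are weighted by the $\alpha$-th powers of the opposite facet volumes, where $0\le\alpha<2$. It can fail for every $\alpha\ge2$, in particular for the Lemoine point.
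\end{abstract}

\section{Introduction}

By a \emph{simplex} in $\R^d$ we always mean the convex hull of $d+1$ affinely independent points. A set \emph{spans} a simplex if it contains its vertices. Let $S_1\subset\R^d$ be a finite set that lies in no hyperplane, and put
\[
 S_{i+1}:=S_i\cup\{\text{incenter of }\Delta \mid \Delta\text{ is spanned by }S_i\},
 \qquad S_\infty:=\bigcup_{i\ge1}S_i .
\]
All these points lie in the convex hull $\ch(S_1)$. We measure how well they fill it by
\[
 \delta_i:=\max_{x\in\ch(S_1)}\dist(x,S_i).
\]
The question is whether $\delta_i$ tends to zero, and how fast.

Questions of this kind have been studied for several constructions. K.~Bezdek and Pach~\cite{BP} iterated the intersection of unit circles, and Ismailescu and Radoi\v{c}i\'c~\cite{IR} the intersection of lines. Apart from a few special starting sets, both processes fill the plane densely.

Iorio, Ismailescu, Radoi\v{c}i\'c and Silva~\cite{IIRS} turned to triangle centers. They showed that iterated circumcenters are dense in the plane, and that iterated incenters are dense in the convex hull. Ambrus and A.~Bezdek~\cite{AB} extended the result on circumcenters to every dimension and solved the planar problem for orthocenters.

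For incenters, A.~Bezdek and Bisztriczky~\cite{BB} proved density in dimension three. To our knowledge the case $d\ge4$ has remained open, and no rate of convergence was known even in the plane. The obstacle is that the incenter of a thin simplex can lie very close to a vertex. A simplex that reaches across a gap in the point set therefore need not put a new point into the gap.

Our main result settles both questions.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $S_1\subset\R^d$ be a finite set that lies in no hyperplane. Then $S_\infty$ is dense in $\ch(S_1)$. More precisely, there are $C>0$ and $0<\rho<1$ such that $\delta_i\le C\rho^i$ for all $i$. If $|S_1|=d+1$, there are also $c,\gamma>0$ such that $\delta_i\ge c\gamma^i$ for all $i$. The constants depend on $S_1$.
\end{theorem}

The proof of density uses the position of the incenter only roughly. Let $\Delta$ be a simplex with vertices $v_0,\dots,v_d$, and let $h_i$ be the \emph{height} of $v_i$, its distance from the hyperplane of the opposite facet.

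\begin{definition}
Let $\alpha\ge0$ and $K\ge1$. A point of $\Delta$ with barycentric coordinates $\lambda_0,\dots,\lambda_d$ is an \emph{$(\alpha,K)$-center} of $\Delta$ if
\[
 \lambda_ih_i^\alpha\le K\lambda_jh_j^\alpha\qquad\text{for all }i,j .
\]
A set is \emph{$(\alpha,K)$-stable} if it contains at least one $(\alpha,K)$-center of every simplex that it spans.
\end{definition}

For $K=1$ the center is unique, and $\lambda_i$ is proportional to the $\alpha$-th power of the volume of the facet opposite $v_i$. The values $\alpha=0,1,2$ give the centroid, the incenter and the Lemoine point. For $K>1$ the center may be chosen separately in each simplex, with no continuity requirement.

\begin{theorem}\label{thm:centers}
Let $d\ge1$, $0\le\alpha<2$ and $K\ge1$. Every $(\alpha,K)$-stable set in $\R^d$ that lies in no hyperplane is dense in its convex hull. For $d\ge2$ this statement is false for every $\alpha\ge2$, even if $K=1$.
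\end{theorem}

We use three classical devices. These are the description of empty balls by lifting to a paraboloid~\cite{ES}, the touching of a convex function by a paraboloid from above, and Auerbach's choice of a basis of maximal determinant. We give the arguments in full.

Section~\ref{sec:basic} collects basic properties of centers and treats the exponents $\alpha\ge2$. In Section~\ref{sec:ball} we find, for any compact non-convex set, an empty ball and a simplex that is almost inscribed in it. Section~\ref{sec:simplex} derives Theorem~\ref{thm:centers} and its analogues for incenters in other geometries. The last section determines the rate and completes the proof of Theorem~\ref{thm:main}.

\section{Stable sets and the exceptional exponents}\label{sec:basic}

We need two identities. If $z=\sum\lambda_iv_i$ is a convex combination, then
\begin{equation}\label{eq:variance}
 \sum\lambda_i|v_i|^2-|z|^2=\sum\lambda_i|v_i-z|^2 .
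\end{equation}
Next, regard the barycentric coordinates of a simplex as affine functions on $\R^d$, and let $g_0,\dots,g_d$ be their gradients. Then $|g_i|=1/h_i$, and every affine function $\psi$ satisfies
\begin{equation}\label{eq:gradient}
 \nabla\psi=\sum\psi(v_i)\,g_i .
\end{equation}
The barycentric coordinates of the incenter are proportional to the numbers $|g_i|$.

\begin{lemma}\label{lem:basic}
Let $S$ be $(\alpha,K)$-stable. Then so are
\begin{enumerate}
\item the intersection of $S$ with any convex set, and
\item the closure of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A center lies in its simplex.

2. A simplex spanned by the closure is a limit of simplices spanned by $S$. A subsequence of their centers in $S$ converges. The heights converge too, so the defining inequalities pass to the limit.
\end{proof}

For $\alpha\ge2$, a distant point has too little weight to pull a center out of a ball.

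\begin{lemma}\label{lem:exception}
Let $d\ge2$ and $\alpha\ge2$. Let $B$ be the closed unit ball about the origin, and let $|q|=R:=8d^2+2$. Then $B\cup\{q\}$ is $(\alpha,1)$-stable.
\end{lemma}

\begin{proof}
It suffices to consider a simplex with $v_0=q$ and $v_1,\dots,v_d\in B$. Write its center as
\[
 z=\sum\lambda_iv_i=\lambda_0q+(1-\lambda_0)y,\qquad y\in\ch\{v_1,\dots,v_d\}.
\]
By~\eqref{eq:variance}, applied to $y$,
\begin{equation}\label{eq:depth}
 \sum_{i\ge1}\lambda_i|v_i-y|^2\le1-|y|^2\le2(1-|y|).
\end{equation}
Put $T:=\sum_{i\ge1}|g_i|\,|v_i-y|$. We use~\eqref{eq:gradient} with $\psi(x)=\ip{x-y}{e}$ for two unit vectors $e$. A vector orthogonal to $q-y$ gives $1\le T$. A vector parallel to $q-y$ then gives $(R-1)|g_0|\le1+T\le2T$. Hence, for some $j\ge1$,
\[
 |g_0|\le\frac{2d\,|v_j-y|}{R-1}\,|g_j| .
\]
The fraction is at most $1$, and $\lambda_0/\lambda_j=(|g_0|/|g_j|)^\alpha$. Since $\alpha\ge2$, it follows with~\eqref{eq:depth} that
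\[
 \lambda_0\le\frac{4d^2}{(R-1)^2}\,\lambda_j|v_j-y|^2
 \le\frac{8d^2}{(R-1)^2}(1-|y|)\le\frac{1-|y|}{R}.
\]
Thus $|z|\le|y|+\lambda_0R\le1$.
\end{proof}

In particular, if we start with $q$ and $d$ points of $B$, all iterated Lemoine points stay in $B$.

\section{A useful empty ball}\label{sec:ball}

Throughout this section, $X\subset\R^d$ is compact, lies in no hyperplane, and is not convex. We describe an open ball as $\{f<0\}$, where $f(x)=|x|^2-L(x)$ and $L$ is affine.

\begin{lemma}\label{lem:ball}
There are such a function $f$, a point $x_0\notin X$, and constants $\kappa,s_0>0$ with the following properties.
\begin{enumerate}
\item We have $f\ge0$ on $X$, and $x_0$ lies in the convex hull of the contact set $Z:=\{v\in X\mid f(v)=0\}$.
\item For every unit vector $e$ and every $s\in(0,s_0]$ there is a point $v\in X$ with
\[
 \ip{v-x_0}{e}\ge\kappa\Bigl(s+\frac{f(v)}{s}\Bigr).
\]
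\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\ch(X)$ let $\varphi(x)$ be the minimum of $\sum t_j|v_j|^2$ over all convex combinations $x=\sum t_jv_j$ of points of $X$. The graph of $\varphi$ is the lower boundary of the compact convex set $\ch\{(v,|v|^2)\mid v\in X\}$. So the minimum exists, and $\varphi$ is convex. In particular it is continuous in the interior of $\ch(X)$.

The set $\ch(X)$ is the closure of its interior, and $X$ is a proper closed subset of it. Hence this interior contains a closed ball $U$ disjoint from $X$. Let $a$ be the center of $U$. For large $M>0$, the function $\varphi(x)-M|x-a|^2$ attains its maximum on $U$ at an interior point $x_0$. There is then an $s_0>0$ such that
\[
 \varphi(x_0+y)\le\varphi(x_0)+2M\ip{x_0-a}{y}+M|y|^2\qquad(|y|\le s_0).
\]
Let $L\le\varphi$ be an affine function with $L(x_0)=\varphi(x_0)$. The last inequality forces $\nabla L=2M(x_0-a)$, and so
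\begin{equation}\label{eq:touch}
 (\varphi-L)(x_0+y)\le M|y|^2\qquad(|y|\le s_0).
\end{equation}
Put $f(x):=|x|^2-L(x)$. For $v\in X$ we have $L(v)\le\varphi(v)\le|v|^2$, that is, $f(v)\ge0$. A minimizing combination $x=\sum t_jv_j$ satisfies
\[
 \sum t_jf(v_j)=(\varphi-L)(x).
\]
For $x=x_0$ this sum vanishes, which proves the first property. For $x=x_0+se$ we obtain from~\eqref{eq:touch}
\[
 \sum t_j\Bigl(s+\frac{f(v_j)}{s}\Bigr)\le(1+M)s=(1+M)\sum t_j\ip{v_j-x_0}{e}.
\]
So one of the $v_j$ has the second property, with $\kappa=1/(1+M)$.
\end{proof}

The second property concerns one direction at a time. The next lemma lets us control all directions at once.

\begin{lemma}\label{lem:basis}
Let $W\subset\R^m$ be compact, and suppose that $\max_{w\in W}\ip we\ge\kappa>0$ for every unit vector $e$. Then $W$ contains a basis of $\R^m$ in which each vector has distance at least $\kappa$ from the linear span of the others.
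\end{lemma}

\begin{proof}
The hypothesis implies that $W$ spans $\R^m$ linearly. Choose $w_1,\dots,w_m\in W$ with $|\det(w_1,\dots,w_m)|$ maximal. Let $e$ be a unit vector orthogonal to all $w_j$ with $j\ne i$. Replacing $w_i$ by another $w\in W$ multiplies the determinant by $\ip we/\ip{w_i}e$. Hence $|\ip{w_i}e|\ge\max_{w\in W}\ip we\ge\kappa$.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $f$, $Z$, $\kappa$ and $s_0$ be as in Lemma~\ref{lem:ball}. There are distinct points $p,q\in Z$ with the following property. For every $s\in(0,s_0]$, the set $X$ spans a simplex that has $p$ and $q$ among its vertices, and in which each vertex $v_i$ satisfies
\[
 f(v_i)=0\qquad\text{or}\qquad h_i\ge\kappa\Bigl(s+\frac{f(v_i)}{s}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $A$ be the affine hull of $Z$, and let $k$ be its dimension. Since $x_0\in\ch(Z)\setminus Z$, we have $x_0\in A$ and $k\ge1$. Fix affinely independent points $v_0,\dots,v_k\in Z$, and put $p:=v_0$ and $q:=v_1$. If $k=d$, we are done.

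Otherwise let $\bar v$ denote the component of $v-x_0$ orthogonal to $A$. By Lemma~\ref{lem:ball}.2, the compact set
\[
 W:=\Bigl\{\frac{\bar v}{s+f(v)/s}\Bigm| v\in X\Bigr\}
\]
satisfies the hypothesis of Lemma~\ref{lem:basis} in the $(d-k)$-dimensional space orthogonal to $A$. Let $v_{k+1},\dots,v_d\in X$ be points that yield the resulting basis. Then $v_0,\dots,v_d$ are affinely independent.

For $i>k$, the hyperplane of the facet opposite $v_i$ contains $A$. So $h_i$ is the distance of $\bar v_i$ from the linear span of the $\bar v_j$ with $j>k$, $j\ne i$. Rescaling these vectors does not change their span. Hence $h_i\ge\kappa(s+f(v_i)/s)$.
\end{proof}

\section{Density in a simplex}\label{sec:simplex}

For small $s$, every center of the simplex just constructed falls into the empty ball. This gives the following result.

\begin{lemma}\label{lem:simplex}
Let $0\le\alpha<2$. The closure of an $(\alpha,K)$-stable set $S$ contains every simplex spanned by $S$.
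\end{lemma}

\begin{proof}
Let $\Delta$ be such a simplex, and let $D$ be its diameter. By Lemma~\ref{lem:basic}, the closure $X$ of $S\cap\Delta$ is $(\alpha,K)$-stable. It is compact and contains the vertices of $\Delta$, so it suffices to show that it is convex.

Suppose that it is not. Take the simplex given by the main lemma for a parameter $s$, and let $z=\sum\lambda_iv_i\in X$ be an $(\alpha,K)$-center of it. The number $\mu:=\min_i\lambda_ih_i^\alpha$ is positive, and
\[
 \mu h_i^{-\alpha}\le\lambda_i\le K\mu h_i^{-\alpha}\qquad(0\le i\le d).
\]
Since $L$ is affine, \eqref{eq:variance} gives
\[
 0\le f(z)=\sum\lambda_if(v_i)-\sum\lambda_i|v_i-z|^2 .
\]
In the last sum we keep only the terms of $p$ and $q$. All heights are at most $D$, and $|p-z|^2+|q-z|^2\ge\frac12|p-q|^2$. After division by $\mu$ we obtain
\begin{equation}\label{eq:contra}
 \frac{|p-q|^2}{2D^\alpha}\le K\sum_{i=0}^d f(v_i)\,h_i^{-\alpha}.
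\end{equation}
A vertex with $f(v_i)>0$ satisfies $f(v_i)\le sh_i/\kappa$ and $\kappa s\le h_i\le D$. Therefore
\[
 f(v_i)\,h_i^{-\alpha}\le\frac s\kappa\,h_i^{1-\alpha}
 \le\max\bigl\{\kappa^{-1}D^{1-\alpha}s,\ \kappa^{-\alpha}s^{2-\alpha}\bigr\}.
\]
As $\alpha<2$, the right side of~\eqref{eq:contra} tends to zero with $s$. The left side is positive and independent of $s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
By Carath\'eodory's theorem, the convex hull of a set that lies in no hyperplane is the union of the simplices that the set spans. So the first statement follows from Lemma~\ref{lem:simplex}. The second follows from Lemma~\ref{lem:exception}.
\end{proof}

The constant $K$ absorbs a change of geometry. On the sphere $\mathbb S^d$, a simplex is understood to have $d+1$ linearly independent vertices.

\begin{corollary}
Let $S$ be a subset of a $d$-dimensional normed space, of hyperbolic $d$-space, or of $\mathbb S^d$. If $S$ contains the incenter of every simplex that it spans, then it is dense in each of these simplices.
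\end{corollary}

\begin{proof}
Fix such a simplex $\Delta$ and replace $S$ by $S\cap\Delta$. In Euclidean space, $\lambda_ih_i$ is the distance of a point from the $i$-th facet hyperplane. By Lemma~\ref{lem:simplex} with $\alpha=1$, it suffices to find a Euclidean model in which these $d+1$ distances have uniformly bounded ratios for every incenter.

In a normed space this holds because the norm is equivalent to a Euclidean one. For hyperbolic space we use the Klein model. For the sphere we use the central projection of an open hemisphere containing $\Delta$. In both models, simplices become Euclidean simplices. The intrinsic distance $r$ from a point $z$ to the hyperplane $\{x\mid\ip xu=b\}$, where $|u|=1$, is given by
\[
 \sinh r=\frac{|\ip zu-b|}{\sqrt{(1-|z|^2)(1-b^2)}},\qquad
 \sin r=\frac{|\ip zu-b|}{\sqrt{(1+|z|^2)(1+b^2)}},
\]
respectively. For hyperplanes that meet the compact set $\Delta$, the factor $1\mp b^2$ lies between two positive constants. So equal intrinsic distances from $z$ give Euclidean distances with bounded ratios.
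\end{proof}

\section{Speed of convergence to the convex hull}

We return to Euclidean incenters and call a set \emph{stable} if it is $(1,1)$-stable. By Theorem~\ref{thm:centers}, a closed stable set that lies in no hyperplane is convex. This includes dimension one, where the incenter is the midpoint. The theorem also shows that $S_\infty$ is dense in $\ch(S_1)$, so by compactness $\delta_i$ decreases to zero.

In the next two lemmas $d\ge2$, and $S_1=\{a_0,\dots,a_d\}$ is the vertex set of a simplex $\Delta$ with barycentric coordinate functions $t_0,\dots,t_d$.

\begin{lemma}\label{lem:upper}
There is an $N$ such that $\delta_{i+N}\le\delta_i/2$ for all $i$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $j$ there are an index $i_j$ and a point $x_j\in\Delta$ with
\[
 \dist(x_j,S_{i_j+j})>\eps_j/2,\qquad\text{where }\eps_j:=\delta_{i_j}>0 .
\]
Since $\eps_j<2\delta_{i_j+j}$, we have $\eps_j\to0$. We magnify the point sets near $x_j$ by the factor $1/\eps_j$ and show that their limit has no gaps. We pass to subsequences without changing notation.

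\smallskip\noindent
\emph{Step 1: the limit set.}
We may assume that each ratio $t_b(x_j)/\eps_j$ converges in $[0,\infty]$. Let $G$ be the set of indices $b$ for which the limit is infinite; it is not empty. There are points $y_j$ in the face $\ch\{a_b\mid b\in G\}$ with $|x_j-y_j|=O(\eps_j)$. Put
\[
 \sigma_j(v):=\frac{v-y_j}{\eps_j},\qquad
 Q:=\{u\in\R^d\mid\ip{\nabla t_b}{u}\ge0\text{ for all }b\notin G\}.
\]
The convex cone $Q$ has non-empty interior and contains $\sigma_j(\Delta)$. Conversely, each $u\in Q$ lies in $\sigma_j(\Delta)$ for large $j$.

We may assume that $\sigma_j(x_j)$ converges to a point $x\in Q$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may also assume that for every $l\ge0$ the distance functions of the sets $\sigma_j(S_{i_j+l})$ converge locally uniformly. The limit is the distance function of a closed set $X_l\subseteq Q$.

We have $X_l\subseteq X_{l+1}$. Since incenters depend continuously on the vertices, $X_{l+1}$ contains the incenter of every simplex spanned by $X_l$. Hence the closure $X$ of $\bigcup_lX_l$ is stable. By the choice of $\eps_j$ and $x_j$,
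\begin{equation}\label{eq:limit}
 \dist(u,X)\le1\quad\text{for all }u\in Q,\qquad\dist(x,X)\ge\tfrac12 .
\end{equation}
In particular $X$ lies in no hyperplane, and so it is convex.

It follows that $X+Q\subseteq X$. Indeed, given $w\in X$ and $u\in Q$, choose $w_n\in X$ with $|w_n-nu|\le1$. Then $(1-\frac1n)w+\frac1nw_n$ lies in $X$ and tends to $w+u$. To contradict~\eqref{eq:limit}, it now suffices to prove that $0\in X$.

\smallskip\noindent
\emph{Step 2: projection along the face.}
Let $E$ be the linear space parallel to the face $\ch\{a_b\mid b\in G\}$. Let $\pi$ be the orthogonal projection onto $E^\perp$, a space of dimension $m=d+1-|G|$. Since $E\subseteq Q$, the set $Y:=\pi(X)$ equals $X\cap E^\perp$. It is closed and convex, and has non-empty interior in $E^\perp$. If $m=0$, then $0\in X$. So let $m\ge1$.

We claim that $Y\cup\{0\}$ is stable in $E^\perp$. Granting this, $Y\cup\{0\}$ is convex. As $Y$ is closed and non-empty, we get $0\in Y\subseteq X$, and the lemma follows.

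\smallskip\noindent
\emph{Step 3: proof of the claim.}
As $Y$ is convex, we only have to consider $m$-simplices $\Delta'=\ch\{0,w_1,\dots,w_m\}$ with $w_k\in Y$. By continuity we may assume that $w_k=\pi(u_k)$, with all $u_k$ in one set $X_l$. Choose $v_{k,j}\in S_{i_j+l}$ with $\sigma_j(v_{k,j})\to u_k$. For large $j$, the points $v_{1,j},\dots,v_{m,j}$ and the $a_b$ with $b\in G$ are the vertices of a simplex $\Delta_j$. Its incenter $z_j$ lies in $S_{i_j+l+1}$.

Let $g_{k,j}/\eps_j$ and $\tilde g_{b,j}/\eps_j$ be the gradients of the barycentric coordinates of $\Delta_j$ that belong to $v_{k,j}$ and to $a_b$, respectively. Put $g_{0,j}:=-\sum_{k=1}^mg_{k,j}$. The coordinates that belong to the $v_{k,j}$ vanish on $y_j+E$, so they are linear functions of $\pi\sigma_j(\cdot)$. Therefore $g_{0,j},\dots,g_{m,j}$ converge to the barycentric gradients $g_0,\dots,g_m$ of $\Delta'$, where $g_0$ belongs to the vertex $0$.

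Now apply~\eqref{eq:gradient} to $\Delta_j$ and $\psi=t_b$, for $b\in G$. Since $t_b(v_{k,j})=t_b(y_j)+O(\eps_j)$, we find
\[
 \tilde g_{b,j}=\eps_j\nabla t_b-\sum_{k=1}^mt_b(v_{k,j})\,g_{k,j}
 =t_b(y_j)\,g_{0,j}+O(\eps_j).
\]
Consequently $R_j:=\sum_{b\in G}|\tilde g_{b,j}|+\sum_{k\ge1}|g_{k,j}|$ tends to $R:=|g_0|+\dots+|g_m|$. The formula for the incenter reads
\[
 R_j(z_j-y_j)=\sum_{b\in G}\bigl(t_b(y_j)|g_{0,j}|+O(\eps_j)\bigr)(a_b-y_j)
 +\sum_{k=1}^m|g_{k,j}|\,(v_{k,j}-y_j).
\]
The first sum lies in $E$. It is $O(\eps_j)$, because $\sum_{b\in G}t_b(y_j)(a_b-y_j)=0$. Thus $\sigma_j(z_j)$ is bounded, and $\pi\sigma_j(z_j)$ tends to $R^{-1}\sum_{k\ge1}|g_k|w_k$, which is the incenter of $\Delta'$. Any limit point of $\sigma_j(z_j)$ belongs to $X_{l+1}$. Hence the incenter of $\Delta'$ lies in $Y$.
\end{proof}

In the other direction, new points cannot approach a facet faster than exponentially.

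\begin{lemma}\label{lem:lower}
There are $c,\gamma>0$ such that $\delta_i\ge c\gamma^i$ for all $i$.
\end{lemma}

\begin{proof}
All incenters are interior points of $\Delta$. So $a_1,\dots,a_d$ are the only points of $S_\infty$ on the facet $\{t_0=0\}$. Let $\tau_i$ be the least positive value of $t_0$ on $S_i$, and let $D$ be the diameter of $\Delta$.

Consider a simplex spanned by $S_i$, with vertices $v_k$ and barycentric gradients $g_k$. Let $H$ be the sum of $|g_k|$ over the vertices with $t_0(v_k)>0$. There is at least one such vertex, so $H\ge1/D$. Any other vertex $v_k$ equals some $a_b$. For it, \eqref{eq:gradient} with $\psi=t_b$ gives
\[
 |g_k|\le|\nabla t_b|+H\le(1+D|\nabla t_b|)\,H .
\]
Hence the vertices with $t_0>0$ have total weight at least
\[
 \gamma:=\Bigl(1+\sum_{b=1}^d\bigl(1+D|\nabla t_b|\bigr)\Bigr)^{-1}
\]
in the incenter. This shows that $\tau_{i+1}\ge\gamma\tau_i$, and so $\tau_i\ge\gamma^{i-1}$. The centroid of the facet therefore has distance at least $\gamma^{i-1}/|\nabla t_0|$ from $S_i\setminus\{a_1,\dots,a_d\}$. Since $d\ge2$, it also has a fixed positive distance from $a_1,\dots,a_d$.
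\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_1$ be any finite set that lies in no hyperplane. Its convex hull is the union of the finitely many simplices that it spans. For each of them, $S_i$ contains the $i$-th set generated by the vertices of that simplex alone. By Lemma~\ref{lem:upper}, every point of the simplex is within $O(2^{-i/N})$ of this set, for some $N$. Taking the largest of these values of $N$, we obtain $\delta_i\le C\rho^i$ with $\rho=2^{-1/N}$. In particular, $S_\infty$ is dense in $\ch(S_1)$. The lower bound for $|S_1|=d+1$ is Lemma~\ref{lem:lower}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
G.~Ambrus and A.~Bezdek.
\newblock On iterative processes generating dense point sets.
\newblock {\em Period. Math. Hungar.}, 53:27--44, 2006.

\bibitem{BB}
A.~Bezdek and T.~Bisztriczky.
\newblock Incenter iterations in 3-space.
\newblock {\em Period. Math. Hungar.}, 55:113--119, 2007.

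\bibitem{BP}
K.~Bezdek and J.~Pach.
\newblock A point set everywhere dense in the plane.
\newblock {\em Elem. Math.}, 40:81--84, 1985.

\bibitem{ES}
H.~Edelsbrunner and R.~Seidel.
\newblock Voronoi diagrams and arrangements.
\newblock {\em Discrete Comput. Geom.}, 1:25--44, 1986.

\bibitem{IIRS}
M.~Iorio, D.~Ismailescu, R.~Radoi\v{c}i\'c, and M.~Silva.
\newblock On point sets containing their triangle centers.
\newblock {\em Rev. Roumaine Math. Pures Appl.}, 50:677--693, 2005.

\bibitem{IR}
D.~Ismailescu and R.~Radoi\v{c}i\'c.
\newblock A dense planar point set from iterated line intersections.
\newblock {\em Comput. Geom.}, 27:257--267, 2004.

\end{thebibliography}
\end{document}
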